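# Rigorous bounds on the critical temperature and spin-gap crossover of the three-dimensional attractive Hubbard model

Claude

*Autonomous unpublished manuscript*

We prove upper bounds on the superconducting critical temperature $T_c$ of the attractive Hubbard model on the simple cubic lattice. If the pairing correlations of one finite cube fall below an explicit threshold, the infinite lattice is normal. A single atom gives $T_c\le 12t/\pi$ for every coupling and filling. At strong coupling, $T_c\le[4\theta_N+o(1)]\,t^2/|U|$, where $\theta_N$ is the temperature above which the Heisenberg antiferromagnet in a field clusters exponentially; $\theta_N\le5$ at all fillings. The spin susceptibility peaks at $T^\times\simeq0.391|U|$ at half filling and $0.382|U|$ at filling 0.6, with an activated normal regime below. The bounds on $T_c$ are one-sided: we do not prove that $T_c>0$.

In the underdoped cuprates the spin response is depleted well above the superconducting transition. The attractive Hubbard model is the standard setting in which to ask whether pairs can form long before they condense [1,2]. On the simple cubic lattice, dos Santos [3] estimated both $T_c$ and the crossover temperature $T^\times$ at which the uniform spin susceptibility $\chi_s$ peaks. He used Monte Carlo data on at most $6^3$ sites, and compared the strong-coupling side with the Heisenberg estimate $3.83\,t^2/|U|$. Later simulations [4,5] have sharpened these numbers, giving $T_c\approx0.34t$ at $U=-8t$, but they too rest on extrapolation in size.

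Much less has been proved. Ueltschi's cluster expansion [6] excludes a transition in the Hubbard model when $t/T$ or $t^2/|U|T$ is below an unspecified small constant. The explicit bounds of Hazra *et al.* [7] are rigorous only in two dimensions. Miyao [8] compared the Hubbard and Heisenberg pressures in a fixed staggered field, which does not locate a transition. Very recently, Mishra and Senthilkumar [9] proved pairing order in the half-filled ground state at large $|U|$, and Grover [10] proved a spin gap at every filling for $|U|>12(1+\sqrt2)t$. We know of no explicit bound on $T_c$ in three dimensions, nor of a proof that the Heisenberg model bounds its strong-coupling coefficient. Here we supply both, and then locate $T^\times$. No simulations are used.

On the periodic lattice of side $L$, the Hamiltonian is

$$H=\sum_{x,y,\sigma}K_{xy}c^\dagger_{x\sigma}c_{y\sigma}-|U|\sum_x(n_{x\uparrow}-\tfrac12)(n_{x\downarrow}-\tfrac12)-\mu\sum_x(n_{x\uparrow}+n_{x\downarrow}-1),\tag{1}$$

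where $K_{xy}=-t$ for nearest neighbors and vanishes otherwise. Half filling, $\rho=1$, corresponds to $\mu=0$. We write $\beta=1/T$ and $\Delta_x=c_{x\downarrow}c_{x\uparrow}$, measure distances in the maximum norm, and study

$$\chi(x,y)=\int_0^\beta d\tau\,\langle\Delta_x(\tau)\Delta_y^\dagger\rangle .\tag{2}$$

We call the system *normal* if $\chi(x,y)$ decays exponentially, uniformly in large $L$. The pair structure factor $P_s$ of Ref. 3 is then bounded in $L$. Indeed, the Falk–Bruch inequality [11] gives $P_s\le2u+\sqrt{uv}$, where $u=T\sum_y\chi(0,y)$ and $v$ is a bounded double commutator. We define $T_c(U,\mu)$ as the least temperature above which the system is always normal, so there is no superconductivity above $T_c$.

Our first result replaces finite-size extrapolation by an inequality, in the spirit of the Simon–Lieb criterion for classical ferromagnets [12]. Let $C_\ell$ be the cube $|x|\le\ell$, with $\ell\ge1$. Let $\chi_\ell$ be the correlation (2) of the isolated cube, with free boundaries.

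**Theorem 1.** *For any $U<0$, $\mu$ and $T>0$, put*

$$\kappa_\ell=36(2\ell+1)^2\beta t^2\sum_{|y|=\ell}\chi_\ell(0,y).\tag{3}$$

*If $\kappa_\ell<\kappa<1$, then $\chi(x,y)\le A\,\kappa^{|x-y|/(4\ell+4)}$ for all $L\ge2\ell+3$, with $A$ independent of $L$.*

The test succeeds whenever the center-to-surface correlations decay faster than $\ell^{-4}$. The quantity $\kappa_\ell$ can be simulated without a sign problem.

The proof uses the zeros of the partition function in a pairing field. A Lee–Yang theorem for that field is due to Rayudu *et al.* [13], and a related stability property appears in Ref. 9. We need a matrix version, in which the hopping becomes one of the variables of a convex set.

Divide $[0,\beta]$ into slices of width $\delta$, and consider vectors $f\in\mathbb C^d$ indexed by site and slice. Write $|f|_x^2$ for the sum of squared moduli over the slices at site $x$. Let $S$ be the antiperiodic shift of the slices, and let $\phi$ be diagonal with independent, equally likely entries $\pm\sqrt{|U|/\delta}$. Put

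$$R=(S-1)/\delta-\mu+|U|/2-\phi,\qquad D=R+K .$$

For diagonal matrices $z,w$, define

$$Z_\delta(z,w)=\delta^{2d}\,\mathbb E\det\begin{pmatrix}w&D^T\\-D&z\end{pmatrix}.\tag{4}$$

This is the coherent-state integral for (1) with the source $-\sum_x(z_x\Delta_x^\dagger+w_x\Delta_x)$. After the average over $\phi$, each slice contributes $1-\delta H(z,w)+O(\delta^2)$, up to a constant in $H$. Hence, at fixed volume, $Z_\delta$ converges locally uniformly to a constant multiple of $\mathrm{Tr}\,e^{-\beta H(z,w)}$. By the Cauchy–Binet formula, $Z_\delta$ has nonnegative coefficients, and each monomial has equal degrees in $z$ and $w$.

Identify a $2d\times2d$ matrix $M$ with its quadratic form on pairs $(f,g)$, and set

$$\mathcal Z(M)=\mathbb E\det\big(M_{11}+M_{12}R+R^\dagger M_{21}+R^\dagger M_{22}R\big).$$

This homogeneous polynomial does not involve the hopping. For $z>0$,

$$Z_\delta(z,w)=\delta^{2d}(\det z)\,\mathcal Z(Q_{z,w}),\qquad Q_{z,w}=\sum\Big(\frac{|Kf+g|^2}{z}+w|f|^2\Big),\tag{5}$$

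where the sum runs over sites and slices.

**Lemma 1.** *If the Hermitian part of $M$ is positive definite, then $\mathcal Z(M)\ne0$.*

*Proof.* Schur's formula shows that $\mathcal Z(M)/\det M_{22}$ is the mean determinant of

$$G+\begin{pmatrix}0&R^\dagger\\-R&0\end{pmatrix},\qquad G=\begin{pmatrix}M_{11}-M_{12}M_{22}^{-1}M_{21}&M_{12}M_{22}^{-1}\\-M_{22}^{-1}M_{21}&M_{22}^{-1}\end{pmatrix}.$$

The real part of the form $G$ at $(f,M_{21}f+M_{22}g)$ equals that of $M$ at $(f,g)$, so $G$ has positive definite Hermitian part. The added matrix is anti-Hermitian. The determinant therefore cannot vanish before averaging.

We average one entry of $\phi$ at a time, and show that nonvanishing for all such $G$ is preserved. The step is that of Heilmann–Lieb and Lieb–Sokal [14]; see also Ref. 15. Add $a$ and $b$ to the two diagonal entries of $G$ belonging to the site and slice being averaged. With that entry of $\phi$ set to zero, the expression obtained so far is $p_0+p_1a+p_2b+p_3ab$. It is nonzero for $\mathrm{Re}\,a,\mathrm{Re}\,b>-\epsilon$, for some $\epsilon>0$. The next average replaces $p_0$ by $p_0+(|U|/\delta)p_3$.

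If $p_3=0$, nothing changes. Otherwise, let $b\to\infty$. Hurwitz's theorem shows that $p_2+p_3a$ has no zero with $\mathrm{Re}\,a\ge0$, so $\mathrm{Re}(p_2/p_3)>0$. Setting $a=0$ gives $\mathrm{Re}(p_0/p_2)>0$. Thus $p_0/p_3$ is not a negative real number, and the new value is nonzero. ∎

By homogeneity, $\lambda\mapsto\mathcal Z(M+\lambda)$ has only real zeros for Hermitian $M$, so $\mathcal Z$ is hyperbolic. Let $\mathcal K$ be the connected component of $\{M=M^\dagger:\mathcal Z(M)\ne0\}$ that contains the identity. Gårding's theorem [16] states that $\mathcal K$ is an open convex cone, and that $\mathcal Z(M)\neq0$ whenever the Hermitian part of $M$ lies in $\mathcal K$. The cone contains all positive definite forms. Adding a positive semidefinite form therefore preserves the closure $\overline{\mathcal K}$, and adding a positive definite form maps $\overline{\mathcal K}$ into $\mathcal K$.

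Isolated clusters supply elements of $\overline{\mathcal K}$. Let $Q$ be the form (5) of a cluster, with its own hopping matrix and with $w\le0$. Suppose that the cluster's $Z_\delta(z,sw)$ is positive for $0\le s\le1$. Then

$$Q\in\overline{\mathcal K}\quad\text{for the whole lattice.}\tag{6}$$

To see this, add $\epsilon(|f|^2+|g|^2)$ on the remaining sites. Since $R$ does not couple different sites, $\mathcal Z$ factorizes and is nonzero along the segment in $s$. The segment starts at a positive semidefinite form, so it lies in $\mathcal K$. Now let $\epsilon\to0$.

**Lemma 2.** *For $z,w\ge0$,*

$$F(\lambda)\equiv\frac{Z_\delta(z,\lambda w)}{Z_\delta(0,0)}=\prod_j\Big(1+\frac{\lambda}{\lambda_j}\Big),\qquad\lambda_j>0 .$$

*Hence $F(\lambda)>0$ for $\lambda>-1/F'(0)$, and the coefficient of $\lambda^k$ is at most $F'(0)^k/k!$.*

*Proof.* Let $z,w>0$ and $\lambda=\zeta^2$ with $\mathrm{Re}\,\zeta>0$. Then $\zeta^{-1}Q_{z,\lambda w}$ has positive definite Hermitian part, so Lemma 1 confines the zeros to the negative axis. Hurwitz's theorem covers vanishing entries of $z$ and $w$, since $F(0)=1$. ∎

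**Lemma 3.** *Let $a_x>0$, $a_y=1$ and $c_1,c_2>0$. Suppose that, for all small $\delta$,*

$$\sum_xa_x\big(c_1|Kf+g|_x^2-c_2|f|_x^2\big)\in\overline{\mathcal K}.\tag{7}$$

*Then $\chi(x,y)\le(c_1/c_2a_x)^{1/2}/\ln2$ for every $x$.*

*Proof.* Take time-independent sources with $0<z<1/(c_1a)$ and $w>-c_2a$ at every site. Then $Q_{z,w}$ exceeds (7) by a positive definite form, so $Z_\delta(z,w)\ne0$. Keep $w$ only at $x$, and let $z$ tend to $1/c_1$ at $y$ and to zero elsewhere. By Hurwitz's theorem, the polynomial $F$ for unit sources at $x$ and $y$ has all $\lambda_j\ge\Lambda\equiv c_2a_x/c_1$.

Since $\ln(1+u)\ge u\ln2$ on $[0,1]$, it follows that $\Lambda F'(0)\ln2\le\ln F(\Lambda)$. As $\delta\to0$, $F'(0)\to\beta\chi(x,y)$, and $F(\Lambda)$ tends to the ratio of partition functions with and without the source $\sqrt\Lambda(\Delta_y^\dagger+\Delta_x)$. The Hermitian part of this source has norm at most $\sqrt\Lambda$. The inequality

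$$|\mathrm{Tr}\,e^X|\le\mathrm{Tr}\,e^{(X+X^\dagger)/2}\tag{8}$$

therefore bounds the ratio by $e^{\beta\sqrt\Lambda}$. ∎

*Proof of Theorem 1.* Put $\lambda=36(2\ell+1)^2t^2/\kappa$. On the isolated cube, take $z=1$ on the surface and $z=\epsilon$ inside, with a unit source $w$ at the origin. Then $F'(0)\to\beta\sum_yz_y\chi_\ell(0,y)$, which is less than $1/\lambda$ for small $\epsilon$. By Lemma 2 and (6), for small $\delta$,

$$\sum_{x\in C_\ell}|K_\ell f+g|_x^2/z_x-\lambda|f|_0^2\in\overline{\mathcal K},$$

where $K_\ell$ is the hopping matrix of the cube. A surface site has at most three outside neighbors $x'$, so

$$|K_\ell f+g|_x^2\le2|Kf+g|_x^2+6t^2\sum_{x'}|f|_{x'}^2 .$$

Let $\partial$ be the set of the $6(2\ell+1)^2$ outside neighbors of the cube. Each touches exactly one site of the cube. Hence $\overline{\mathcal K}$ contains

$$N_0=(2+\epsilon^{-1})\sum_{x\in C_\ell}|Kf+g|_x^2+6t^2\sum_{x\in\partial}|f|_x^2-\lambda|f|_0^2$$

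and all its translates $N_v$.

Choose $a_v=\kappa^{-|v-y|/(2\ell+2)}$, so that $a_v\le\kappa^{-1/2}a_x$ whenever $|v-x|\le\ell+1$. By convexity, $\sum_va_vN_v\in\overline{\mathcal K}$. This sum is bounded above by the form (7) with

$$c_1=(2+\epsilon^{-1})(2\ell+1)^3\kappa^{-1/2},\qquad c_2=\lambda(1-\kappa^{1/2}).$$

Lemma 3 completes the proof. ∎

Using atoms in place of cubes gives a bound in closed form.

**Theorem 2.** *Let*

$$\sigma_0=\Big[\mu^2+T^2\arccos^2\big(-e^{-|U|/2T}\big)\Big]^{1/2}.$$

*If $\sigma_0>6t$ and $1<q<\sigma_0/6t$, then*

$$\chi(x,y)\le\frac{q^{-|x-y|}}{(\sigma_0-6tq)\ln2}.$$

*In particular, since $\sigma_0>\pi T/2$, we have $T_c\le12t/\pi$ for all $U<0$ and all fillings.*

*Proof.* An atom with sources has partition function

$$2e^{\beta|U|/4}\cosh\big(\beta\sqrt{\mu^2+zw}\big)+2e^{-\beta|U|/4},$$

which is positive for $zw>-\sigma_0^2$. By (6), $|g|_x^2-\sigma^2|f|_x^2\in\overline{\mathcal K}$ for $\sigma<\sigma_0$ and small $\delta$.

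In any Hilbert norm, an operator with $\|X\|\le\alpha<\sigma$ satisfies

$$\|g\|^2-\sigma^2\|f\|^2\le\frac{\sigma}{\sigma-\alpha}\Big[\|Xf+g\|^2-(\sigma-\alpha)^2\|f\|^2\Big],\tag{9}$$

by the triangle and Cauchy–Schwarz inequalities. Use the norm with weights $a_x=q^{2|x-y|}$, in which $\|K\|\le6tq$. The left side of (9) lies in $\overline{\mathcal K}$, and hence so does the right side. Apply Lemma 3 and let $\sigma\to\sigma_0$. ∎

We now turn to strong coupling. Put $J=4t^2/|U|$, $T=\theta J$ and $\mu=hJ/2$. To second order in $t$, the pairs are hard-core bosons with Hamiltonian $J\mathcal H$, where

$$\mathcal H=-\sum_{\langle xy\rangle}P_{xy}-h\sum_x(b_x^\dagger b_x-\tfrac12)\tag{10}$$

and $P_{xy}$ projects onto $(|10\rangle+|01\rangle)/\sqrt2$. After a sublattice rotation, this is the spin-$\frac12$ Heisenberg antiferromagnet in a field $h$.

For a set $I$ of fields, let $\theta_N(I)$ be the infimum of the $\theta_0$ for which there are $A,a>0$ such that

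$$\langle b_x(\tau)b_y^\dagger\rangle\le Ae^{-a|x-y|}\tag{11}$$

in every free cube, for all $\theta\ge\theta_0$, $h\in I$ and $0\le\tau\le1/\theta$.

**Theorem 3.** *For every $\theta_0>\theta_N(I)$ there is $r_0>0$ such that*

$$T_c(U,\mu)\le4\theta_0\,t^2/|U|$$

*whenever $t/|U|<r_0$ and $2\mu/J\in I$. Moreover, $\theta_N(\mathbb R)\le5$, so $T_c\le[20+o(1)]\,t^2/|U|$ uniformly in the filling.*

*Proof.* We repeatedly use Hölder's trace inequality, by which a time-ordered thermal expectation is at most the product of the operator norms. Put

$$r=t/|U|,\qquad \ell=\lceil(4/a)\ln(1/r)\rceil,\qquad n=(2\ell+1)^3.$$

Constants $c$ depend only on $\theta_0$, $A$ and $a$. By Theorem 2 we may assume $\theta_0J\le T\le12t/\pi$, so that $\beta|U|\ge\pi/12r$. We shall show that $\kappa_\ell<r$ for small $r$.

*(i) The band of pairs.* On the cube, up to a constant,

$$H=|U|(N_1/2+r\mathcal T)-\mu(\hat N-n).$$

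Here $N_1$ counts singly occupied sites, $\hat N$ counts fermions, and $t\mathcal T$ is the hopping, with $\|\mathcal T\|\le6n$. Let $\Pi_0$ project onto $N_1=0$. Let $\Pi$ project onto the band of $N_1/2+r\mathcal T$ that emerges from this subspace. Kato's operator [17]

$$W=[\Pi\Pi_0+(1-\Pi)(1-\Pi_0)]\,[1-(\Pi-\Pi_0)^2]^{-1/2}$$

maps one range onto the other and is unitary for real $r$. At fixed $n$, both $W$ and $W^{-1}$ are analytic and bounded for complex $|r|<1/cn$.

Reversing the sign of the fermion operators on one sublattice sends $r$ to $-r$. It leaves $\Delta_x$ and the range of $\Pi_0$ fixed, so odd orders vanish in the following expansions. Cauchy's estimates give

$$\begin{aligned}\Pi_0W^{-1}HW\Pi_0&=J[\mathcal H+r^2\mathcal V+O(r^4n^6)],\\ \Pi_0W^{-1}\Delta_xW\Pi_0&=b_x+r^2b_x'+O(r^4n^4).\end{aligned}\tag{12}$$

The Taylor coefficients are universal combinations of words in $\mathcal T$ and functions of $N_1$. Thus $\mathcal V$ is a sum of $O(n^4)$ terms, each acting on four bonds, and $b'_x$ is a sum of $O(n^2)$ terms, each acting on two bonds and the site $x$. Each term is a bounded combination of a bounded number of monomials in $b$ and $b^\dagger$. Each monomial conserves the boson number on every connected group of its bonds, apart from the boson that $b'_x$ removes from the group containing $x$.

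*(ii) The other states.* Outside the band, $N_1/2+r\mathcal T\ge1/3$. The empty or the full cube gives $Z\ge e^{\beta|\mu|n}$. The states outside the band therefore carry a fraction at most $4^ne^{-\beta|U|/3}\le e^{-\beta|U|/4}$ of $Z$.

Since $\Delta_x$ commutes with $\Pi_0$, its matrix elements between the band and its complement have norm at most $crn$. By Hölder's inequality, a term of $\langle\Delta_0(\tau)\Delta_y^\dagger\rangle$ in which just one time interval, of length $s$, is spent outside the band is at most $(crn)^2e^{-s|U|/4}$. Altogether, the terms involving such states contribute at most

$$cr^2n^2/|U|+\beta e^{-\beta|U|/4}\tag{13}$$

to $\chi_\ell(0,y)$.

*(iii) Many-point functions.* In Lemma 2, place $k$ sources $w_i/\delta$ and $k$ sources $z_j/\delta$ on single slices, at distinct times. The bound on the coefficient of $\lambda^k$ gives, as $\delta\to0$,

$$\prod_iw_iz_i\,\Big\langle T_\tau\prod_i\Delta_{x_i}(\tau_i)\Delta^\dagger_{y_i}(\tau_i')\Big\rangle\le\frac1{k!}\Big[\sum_{i,j}w_iz_j\langle T_\tau\Delta_{x_i}(\tau_i)\Delta^\dagger_{y_j}(\tau_j')\rangle\Big]^k ,$$

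and the left side is nonnegative. Take $|U|\to\infty$ on a fixed cube, with $\theta$ and $h$ fixed. By (i) and (ii), the same inequality holds for the bosons (10). It extends to coinciding times by continuity.

Choose $w_i=e^{-a|x_i|}$ and $z_j=e^{a|y_j|}$. By (11), each term in the square bracket is at most $A$. Hence

$$0\le\Big\langle T_\tau\prod_ib_{x_i}(\tau_i)b^\dagger_{y_i}(\tau_i')\Big\rangle\le\frac{(k^2A)^k}{k!}\exp\Big[-a\sum_i(|y_i|-|x_i|)\Big].\tag{14}$$

*(iv) The finite-size test.* Let $|y|=\ell$. Insert (12) into the part of $\langle\Delta_0(\tau)\Delta_y^\dagger\rangle$ that stays within the band, and expand the numerator to order $r^2$. The denominator is at least half the Heisenberg partition function, and Hölder's inequality bounds the remainder by $cr^4n^8$.

The terms of order $r^0$ and $r^2$ are sums or time integrals of $O(n^4)$ correlations of the form (14), with $k$ bounded. The groups of bonds in (i) have bounded diameter, so $\sum_i(|y_i|-|x_i|)\ge\ell-c$ in each of them. The band therefore contributes at most $c\beta(n^4e^{-a\ell}+r^4n^8)$ to $\chi_\ell(0,y)$. Adding (13) and using $\beta t\le1/(4\theta_0r)$, we obtain

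$$\kappa_\ell\le c\,\ell^{28}\big(r^{-2}e^{-a\ell}+r^2\big)\le2c\,\ell^{28}r^2<r$$

for small $r$. Theorem 1 shows that the system is normal.

*(v) The bound on $\theta_N$.* Expand $\langle b_x(\tau)b_y^\dagger\rangle$ in the operators $P$. All terms are nonnegative in the occupation basis, as in the loop representation of Ref. 18. By number conservation, a term vanishes unless its bonds contain a self-avoiding path from $x$ to $y$.

Fix such a path, of length $m$. The terms containing it sum to at most the correlation with one $P$ inserted for each of its bonds and integrated over time. This is at most $\theta^{-m}$, for any $h$. There are at most $6\cdot5^{m-1}$ paths of length $m$, so (11) holds for every $\theta_0>5$. ∎

At half filling the theorem applies with $I=\{0\}$. If, as is generally believed, exponential clustering holds down to the Néel point, then the simulated value $\theta_N=0.946$ [19] makes the coefficient $4\theta_N=3.78$. This identification plays no part in the proof. On each fixed cube the Hubbard correlations converge to those of (10). Thus $\theta_N$ cannot be lowered in any clustering bound of the form (11) whose constants are independent of $U$.

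The cone $\mathcal K$ also controls the spin response. Add a Zeeman term $-B\mathcal M$, where $\mathcal M=\sum_x(n_{x\uparrow}-n_{x\downarrow})$. Let $m(B)=\langle\mathcal M\rangle/L^3$, so that $\chi_s=m'(0)$. For $|U|>12(1+\sqrt2)t$, Grover [10, Eq. (9) and its attractive version] proved, at every $\mu$,

$$|m(B)|\le\frac{1+(|U|/2-6t)/E_s}{e^{\beta(E_s-|B|)}-1},\qquad E_s=\sqrt{(|U|/2-6t)^2-72t^2},\quad|B|<E_s .\tag{15}$$

This bounds the magnetization but not its derivative. The next theorem supplies the derivative in the range $T\ge8t$, which is normal by Theorem 2.

**Theorem 4.** *For $|U|>12(1+\sqrt2)t$, $8t\le T<2E_s$ and any filling,*

$$\chi_s\le\frac8T\,\frac{1+(|U|/2-6t)/E_s}{e^{E_s/T-1/2}-1}.\tag{16}$$

*Fix $0<\rho<2$, and let $T^\times$ maximize $\chi_s$ over $T\ge8t$ at this filling. Then $|U|/T^\times\to\xi_\rho$ as $|U|\to\infty$, uniformly in $L$, where*

$$\xi_\rho=\ln\frac{(\rho-\nu)(2-\rho-\nu)}{\nu^2}=2+\frac{\nu}{\rho-\nu}+\frac{\nu}{2-\rho-\nu}.\tag{17}$$

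*The second equality has a unique solution $\nu$ in $(0,\rho(2-\rho)/2)$.*

*Proof.* Allow complex $t$ and $B$, and a complex shift $\mu'$ of $\mu$. Up to the factor $\delta^{2d}$, the discretized partition function is $\mathcal Z(M)$ with

$$M=\langle g+Xf,\,g+Yf\rangle,\qquad X=\overline{K-\mu'+B},\qquad Y=K-\mu'-B .$$

The Hermitian part of $M$ is $\|g+\frac12(X+Y)f\|^2-\|\frac12(X-Y)f\|^2$. By (9), it lies in $\mathcal K$ for small $\delta$ whenever

$$\tfrac12\|X+Y\|+\tfrac12\|X-Y\|<\sigma_0 .$$

By the theorems of Gårding and Hurwitz, the exact partition function has no zero in this domain. The pressure $p=TL^{-3}\ln Z$ is analytic there.

For real $t$, $\mu'=0$ and $T\ge8t$, the domain contains the disc $|B|<T/2$. On this disc,

$$\mathrm{Re}\,p(B)-p(0)\le p(\mathrm{Re}B)-p(0)\le\tfrac12T\,m(T/2).$$

The Borel–Carathéodory inequality gives $\chi_s=p''(0)\le8m(T/2)/T$. Together with (15), this proves (16).

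The domain also contains the polydisc $|t|,|B|,|\mu'|<T/11$. There (8) bounds $\mathrm{Re}\,p$ by its value at the center plus $O(T)$. The Borel–Carathéodory and Cauchy estimates then show that $\rho$ and $T\chi_s$ differ from their atomic values by $O(t/T)$, uniformly in $\mu$ and $L$.

For an atom, $T\chi_s$ is the probability $\nu$ of single occupancy. With $\xi=\beta|U|$, it obeys

$$\nu^2=e^{-\xi}(\rho-\nu)(2-\rho-\nu).$$

Therefore $|U|\chi_s\to\xi\nu$, uniformly for bounded $\xi$. For large $\xi$, (16) bounds $|U|\chi_s$ by a constant times $\xi e^{-\xi/3}$. Finally,

$$\xi\nu=\nu\ln(\rho-\nu)+\nu\ln(2-\rho-\nu)-2\nu\ln\nu$$

is strictly concave in $\nu$ and vanishes at both ends of the stated interval. Its unique maximum is given by (17), and the maximizers of $\chi_s$ converge to it. ∎

Solving (17) gives $T^\times/|U|\to0.391$, $0.389$ and $0.382$ for $\rho=1$, $0.8$ and $0.6$. The weak dependence on filling noticed in Ref. 3 thus holds, to within 3% over this range, in the strong-coupling limit.

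In conclusion, the normal side of the phase diagram can be established without extrapolation. One finite cube suffices to certify the absence of superconductivity, and one atom gives $T_c\le12t/\pi$ at all couplings and fillings. At strong coupling, $T_c$ is asymptotically no larger than the Heisenberg clustering temperature, while $T^\times$ grows linearly with $|U|$. The two scales are therefore separated by a factor of order at least $U^2/t^2$.

Three limitations should be stated plainly. We give no lower bound on $T_c$, so superconductivity at positive temperature is not proved and the optimal filling is not determined. At the couplings simulated in Refs. 3–5, the closed-form bound is about ten times the largest numerical estimate; it constrains those estimates but does not sharpen them. Lastly, our spin-gap statements need $|U|\gtrsim29t$, and they leave open the pair-formation threshold $U_p$ discussed in Ref. 3.
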